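\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{con}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\s{\sigma}

\begin{document}
\title[Kernels of arbitrary rank on annealed random graphs]
{Critical behavior of spin models with kernels of arbitrary rank
on annealed generalized random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spin models on annealed generalized random graphs whose interaction
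kernel may have infinite rank, for every weight distribution with finite
variance.

We first derive an asymptotic equation of state at a continuous,
symmetry-breaking transition. It extends the critical exponents that Dommers,
K\"ulske and Schriever found for rank-$2$ kernels to arbitrary rank, and it
also gives the amplitudes.

We then treat the $O(n)$ model with the standard kernel $e^{\b\s\cdot\s'}$,
which they left open. Every shape of the weight distribution has a sharp
threshold $d_*>0$ for the effective degree. Above $d_*$ the transition is
continuous with the conjectured Ising exponents. Below $d_*$ it is of first
order, so the conjectured universality fails. Constant weights are the unique
maximizers of $d_*$. For nearly constant weights we compute $d_*$ and show that
it is a tricritical point. No tricritical point exists when the sixth moment of
the weights is infinite.
\end{abstract}

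\maketitle

\section{Introduction}

Spin models on random graphs describe cooperative behavior on networks, and
their phase transitions can be very sensitive to the degree distribution. The
physics literature is surveyed in~\cite{DGM08}. A phenomenological explanation
was given in~\cite{GDM03}: vertices of large degree add a singular term to the
Landau expansion of the free energy.

Rigorous results are most complete for the Ising model. Its pressure and critical
exponents are known in the quenched setting~\cite{DM10,DGH14} and on
\emph{annealed generalized random graphs}~\cite{GGHP16,DGGHP16}. In the latter
model the vertices carry weights with limiting distribution $W$, and the Boltzmann
factor is averaged over the edges. The exponents are classical if
$\E[W^4]<\infty$, and they depend on the power-law exponent $\tau$ if
$\tau\in(3,5)$. The annealed Potts model was analyzed in~\cite{GGHJM25}. For
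Pareto weights, the order of its transition depends on $\tau$.

Dommers, K\"ulske and Schriever~\cite{DKS} allowed a general compact spin space
and pair potential $\Phi$, and reduced the annealed model to a fixed point
equation in a function space. Their main result \cite[Theorem~5.6]{DKS} gives the
critical exponents for kernels $e^{\Phi}=c+\theta g(\s)g(\s')$, for which this
equation is one-dimensional. It also covers the kernel $c+\theta\,\s\cdot\s'$ on
spheres. They record the belief that the standard kernel $e^{\b\s\cdot\s'}$ lies in
the same universality class, and pose the corresponding infinite-dimensional
problem as an open question.

For \emph{constant} weights, the variational problem of the standard kernel has
since been studied under the name of the noisy transformer model. Mun and
Rosenzweig~\cite{MR26a,MR26b} found the exact parameter at which its transition
becomes discontinuous, in every dimension. For the circle this threshold also
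appears in the work of Balasubramanian, Banerjee and Rigollet~\cite{BBR}, who show
that the bifurcating branch grows there with exponent $1/4$. In these works all
vertices are alike, so the effects of the degree distribution do not arise.

In this paper we treat infinite rank and general weights together.

\subsection{Results}
We write $\mu_j=\E[W^j]$ and call $d=\mu_2/\mu_1$ the \emph{effective degree}.
The graph has a giant component exactly when $d>1$~\cite{BJR07}.

\subsubsection{Equation of state and critical exponents}
Our general result is Theorem~\ref{thm:eos}. It concerns kernels of any rank for
which constants are eigenfunctions and the critical eigenspace carries an
orthogonal symmetry (Condition~\ref{con:kernel}). At a continuous transition it
gives an equation of state with two nonlinear parts. One is a polynomial, to
which the non-critical modes contribute. The other is an explicit expectation
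over $W$, which sees only the critical modes. Apart from $\mu_2<\infty$, nothing is
assumed about the tail of $W$. Exponents and amplitudes follow in
Theorem~\ref{thm:exp}, and Remark~\ref{rk:rank2} recovers \cite[Theorem~5.6]{DKS}.

The reduction is of Lyapunov--Schmidt type, a standard tool for homogeneous
mean-field equations~\cite{CGPS20,SS24,BBR}. With heavy tails, however, the fixed
point map has too few derivatives for the usual expansion, and the non-critical
modes can be much larger than the square of the order parameter. The key estimate,
Proposition~\ref{pro:local}, shows that their singular part feeds back only
through the \emph{square} of a truncated moment. By Lemma~\ref{lem:CS} this square
is negligible.

\subsubsection{The $O(n)$ model: order of the transition and universality}
Theorem~\ref{thm:On} answers the question of~\cite{DKS}. Fix $n\ge2$, and fix $W$
up to a constant factor, so that $d$ is a free parameter. There is a threshold
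$d_*(W)>0$ with the following properties.
\begin{itemize}
\item For $d>d_*$ the transition is continuous and has the Ising exponents.
\item For $d<d_*$ the magnetization and the energy jump.
\item $d_*\le\bar d_n\le n^2/(n+2)$, where $\bar d_n$ is the threshold for constant
weights from~\cite{MR26b}. Only constant weights have $d_*=\bar d_n$.
\end{itemize}
Hence the conjectured universality holds for the XY model whenever there is a giant
component. On the other hand, $d_*$ grows linearly in $n$ for each $W$, so for large
$n$ universality fails on graphs of large degree. For Pareto weights, $d_*$ is
nondecreasing in $\tau$, with limits $0$ and $\bar d_n$ (Theorem~\ref{thm:pareto}).

For nearly constant weights, Theorem~\ref{thm:tri} gives $d_*$ explicitly and
shows that the exponents at $d_*$ are $\boldsymbol\beta=1/4$ and
$\boldsymbol\delta=5$. It also describes the onset of the first-order line. For
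constant weights this proves, in our parametrization, a quadratic law that was
predicted by a formal expansion in~\cite{MR26b}. If $\mu_6=\infty$, the transition
at $d_*$ is of first order. In particular, the non-Ising exponents which the
interval model of \cite[Proposition~5.9]{DKS} has for $\tau\in(5,7)$ never occur in
the $O(n)$ model.

For general $W$ our description of $d_*$ is variational rather than in closed
form. We make no claim about uniqueness of the ordered state.

\section{Annealing and the functional mean-field equation}

\subsection{Model definitions}
Let $w_1,\dots,w_N>0$ have sum $l_N$. In the generalized random graph, the edges
$(i,j)$ are present independently with probabilities $w_iw_j/(l_N+w_iw_j)$. We
write $E_N$ for the edge set and $Q_N^w$ for its law.

\begin{con}\label{con:weight}
The empirical distribution of the weights converges weakly to the law $P$ of a
random variable $W>0$, and its second moment converges to $\mu_2<\infty$.
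\end{con}

Spins take values in a compact metric space $E$ with a priori probability measure
$\a$. The kernel $K_\b=e^{\Phi_\b}$ is continuous and symmetric, and we also regard
it as an integral operator with respect to $\a$. We write $\|\cdot\|$ for the
supremum norm and for operator norms, and $\|\cdot\|_1,\|\cdot\|_2$ for the norms
of $L^1(\a),L^2(\a)$. As usual, $\sim$ means that a ratio tends to $1$, and
$\asymp$ that it stays between positive constants.

\begin{con}\label{con:kernel}
The map $\b\mapsto K_\b\in C(E^2)$ is $C^1$ on an open interval. There is a
continuous $g=(g_1,\dots,g_n):E\to\R^n$, $n\ge1$, such that $1,g_1,\dots,g_n$ are
orthonormal and the following hold.
\begin{enumerate}[(i)]
\item $K_\b1=\l_0(\b)$ and $K_\b g_i=\l_1(\b)g_i$ for all $i$.
\item For each $O\in O(n)$ there is a homeomorphism $\vartheta$ of $E$ that
preserves $\a$ and every $K_\b$, with $g\circ\vartheta=Og$.
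\item There is $\b_0$ with $d\l_1(\b_0)=1$ and $\l_1'(\b_0)>0$, and $1/d$ is not
an eigenvalue of $K_{\b_0}$ on $\{1,g_1,\dots,g_n\}^\perp$.
\end{enumerate}
\end{con}

Both conditions are assumed throughout. A \emph{state} $\nu$ is a probability
kernel $w\mapsto\nu^w$ on $E$, defined up to $P$-null sets. The trivial state
$\nu_0$ is given by $\nu_0^w=\a$. Put $\hat\nu=\E[W\nu^W]$ and
$\bar K_\b=K_\b-\l_0(\b)$. With $S$ the relative entropy and $h\ge0$, let
\begin{equation}\label{eq:F}
F_{\b,h}(\nu)=\frac1{2\mu_1}\,\hat\nu\otimes\hat\nu(\bar K_\b)
+h\,\E[\nu^W(g_1)]-\E[S(\nu^W|\a)].
\end{equation}
Note that $F_{\b,h}(\nu_0)=0$. By \cite[Corollary~3.4]{DKS}, the annealed pressure is
\begin{equation}\begin{split}
\psi(\b,h)&:=\lim_{N\to\infty}\frac1N\log Q_N^w\a^N
\Bigl(e^{\sum_{(i,j)\in E_N}\Phi_\b(\s_i,\s_j)+h\sum_ig_1(\s_i)}\Bigr)\\
&=\frac{\mu_1}2(\l_0(\b)-1)+\max_\nu F_{\b,h}(\nu).
\end{split}\end{equation}
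We have kept the constant $-\mu_1/2$, which is dropped there. The joint laws
$P(\dd w)\nu^w(\dd\s)$ form a weakly compact set on which $F_{\b,h}$ is upper
semicontinuous. So the set of maximizers is nonempty and compact.

\begin{defn}
The \emph{magnetization} $M(\b,h)$ is the largest value of $\E[\nu^W(g_1)]$ over
the maximizers of $F_{\b,h}$. Equivalently, it is the right derivative of $\psi$
in $h$.
\end{defn}

\subsection{Expansion of the fixed point map}
Let $\B=\{V\in C(E):\a(V)=0\}$. For $f\in C(E)$ and $s\in\R$ put
\[
\Lambda(f)=\log\a(e^f),\qquad \a_f=e^{f-\Lambda(f)}\a,\qquad
\rho(f)=e^{f-\Lambda(f)}-1,\qquad L(s)=\Lambda(sg_1).
\]
By Condition~\ref{con:kernel}(ii), $L(s)=\Lambda(s\,u\cdot g)$ for every unit
vector $u$, and $L$ is even.

The number $\a(v_0\,D^j\rho(f)[v_1,\dots,v_j])$ is the joint cumulant of
$v_0,\dots,v_j$ under $\a_f$. Hence each derivative of $\rho:C(E)\to L^1(\a)$ is
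bounded uniformly in $f$. Let $\rho_j$ be the term of degree $j$ in the Taylor
series of $\rho$ at $0$. For $V\in\B$,
\[
\rho_1(V)=V,\qquad \rho_2(V)=\tfrac12(V^2-\a(V^2)),\qquad
\rho_3(V)=\tfrac16(V^3-\a(V^3))-\tfrac12\a(V^2)V.
\]
For even $p\ge2$ with $\mu_p<\infty$, define on $\B$
\[
\cN(V)=\frac{\E[W\rho(WV)]}{\mu_2}-V,\qquad
\cN_p=\sum_{j=2}^{p-1}\frac{\mu_{j+1}}{\mu_2}\rho_j,\qquad R_p=\cN-\cN_p.
\]
We shall use the two truncated moments
\[
\eta_p(s)=\E[W^p(Ws\wedge1)],\qquad \omega_p(s)=\E[W^p(Ws\wedge1)^2].
\]
Clearly $\eta_p(s)\to0$ as $s\searrow0$, $\eta_p(cs)\le c\eta_p(s)$ for $c\ge1$, and
$\eta_p(s)\ge s\eta_p(1)$ for $s\le1$.

The derivative of $\rho-\sum_{j<p}\rho_j$ at $f$ has norm at most
$C\|f\|^{p-2}(\|f\|\wedge1)$. Indeed, use Taylor's theorem if $\|f\|\le1$, and
bound the terms separately otherwise. Therefore, for $\|V\|\le s$,
\begin{equation}\label{eq:Rp}
\|DR_p(V)\|\le Cs^{p-2}\eta_p(s),\qquad \|R_p(V)\|_1\le Cs^{p-1}\eta_p(s).
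\end{equation}
The case $p=2$ gives $\|\cN(V)\|_1=o(\|V\|)$.

Part (a) of the next lemma is \cite[Theorem~4.1]{DKS}; we include the short proof.

\begin{lem}\label{lem:max}
\begin{enumerate}[(a)]
\item Every maximizer $\nu$ of $F_{\b,h}$ has the form $\nu^w=\a_{wV+hg_1}$, where
$V=\mu_1^{-1}\int\bar K_\b(\cdot,\s)\hat\nu(\dd\s)\in\B$. We call $V$ its
\emph{potential}. With $A_\b=d\bar K_\b$,
\begin{align}
V&=A_\b\Bigl(V+\cN(V)+\frac hd\,g_1+h\cE\Bigr),\qquad
\|\cE\|_1\le C(\|V\|+h),\label{eq:MF}\\
\E[\nu^W(g)]&=\mu_1\a(Vg)+he_1+O(\|V\|^2+h^2).\label{eq:Mvec}
\end{align}
\item Let $P_i\to P$ weakly with converging means, $\b_i\to\b$ and $h_i\to0$. If
$\nu_0$ is the only maximizer for $(P,\b,0)$, then the potentials of any
maximizers for $(P_i,\b_i,h_i)$ tend to $0$ uniformly.
\item If $d\l_1(\b)>1$, then $\max F_{\b,0}>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Compare $\nu$ with $(1-s)\nu+s\nu'$, use convexity of the entropy, and let
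$s\searrow0$. This shows that $\nu$ maximizes
$\nu'\mapsto\E[\nu'^W(WV+hg_1)-S(\nu'^W|\a)]$. The Gibbs variational principle
gives the form of $\nu^w$. Since $\bar K_\b1=0$, we get
$V=\mu_2^{-1}A_\b\E[W\rho(WV+hg_1)]$. Boundedness of $D^2\rho$ gives
\[
\|\rho(WV+hg_1)-\rho(WV)-hg_1\|_1\le Ch(W\|V\|+h),\qquad
\|\rho(f)-f\|_1\le C\|f\|^2\quad(f\in\B).
\]
These bounds imply \eqref{eq:MF} and \eqref{eq:Mvec}.

(b) The potentials $V_i$ are bounded and equicontinuous, so we may assume that
$V_i\to V$ uniformly. Put $\nu^w=\a_{wV}$, and couple the weights so that $W_i\to W$
almost surely and in $L^1$. The entropy $S(\a_f|\a)$ is continuous in $f$ and at
most $2\|f\|$. Hence $\hat\nu_i\to\hat\nu$ in total variation, and the maximal
values, which are nonnegative, converge to $F_{\b,0}(\nu)$. So $\nu=\nu_0$, and
$V=\mu_1^{-1}\int\bar K_\b(\cdot,\s)\hat\nu(\dd\s)=0$.

(c) Take $\nu^w=\a_{swg_1}$. Then $\hat\nu$ has density
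$\mu_1+\mu_2(sg_1+\cN(sg_1))$, and the entropy term is
$\E\int_0^{sW}yL''(y)\dd y\sim\mu_2s^2/2$ as $s\searrow0$. Thus
$F_{\b,0}(\nu)=\frac12\mu_2(d\l_1(\b)-1)s^2+o(s^2)$.
\end{proof}

\section{Critical behavior of kernels of arbitrary rank}

\subsection{Reduction to one dimension}
Let $\Pi f=\a(fg)\cdot g$ and $A_\b^\perp=A_\b(1-\Pi)$. The operator $A_\b^\perp$
is compact on $\B$. By Condition~\ref{con:kernel}(iii) and the Fredholm
alternative, $1-A_\b^\perp$ is invertible for $\b$ near $\b_0$. Put
\[
G_\b=(1-A_\b^\perp)^{-1}A_\b^\perp:L^1(\a)\to\B,\qquad
\eps=1-\frac1{d\l_1(\b)}.
\]
Near $\b_0$ the map $\b\mapsto G_\b$ is Lipschitz, and
$\eps\sim t:=d\l_1'(\b_0)(\b-\b_0)$. Write a potential as $V=m\,u\cdot g+U$, with
$m\ge0$, $|u|=1$ and $\Pi U=0$. Applying $1-\Pi$ and $\Pi$ to \eqref{eq:MF} gives
\begin{align}
U&=G_\b(\cN(V)+h\cE),\label{eq:U}\\
0&=\eps mu+\frac hd\,e_1+\a(g\,\cN(V))+h\,\a(g\cE).\label{eq:m}
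\end{align}

Let $G:L^1(\a)\to\B$ be any bounded operator with $\Pi G=0$ that commutes with the
symmetries $\vartheta$, for instance $G=G_\b$. The polynomial map $\cN_p$ has no
constant or linear term. So for small $x$, real or complex,
$U\mapsto G\cN_p(x\cdot g+U)$ is a contraction of a small ball. Its fixed point
$U^*(x)$ is analytic in $x$ and is $O(|x|^2)$. Put $V^*(x)=x\cdot g+U^*(x)$.

By uniqueness, $V^*(x)\circ\vartheta=V^*(O^\top x)$. Hence the left side of the
next equation does not depend on the unit vector $u$, and is odd in $m$. We define
the \emph{Landau coefficients} $a_j$ of $(W,G)$ by
\begin{equation}\label{eq:landau}
\a\bigl((u\cdot g)\,\cN_p(V^*(mu))\bigr)=-\sum_{j=4,6,\dots,p}a_jm^{j-1}+O(m^{p+1}).
\end{equation}
The sum is empty for $p=2$. Raising $p$ changes the left side by $O(m^p)$, so $a_j$
does not depend on the choice of $p\ge j$. It is a polynomial expression in $G$ and
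the ratios $\mu_i/\mu_2$, $i\le j$. For $p\ge4$ we have
$U^*(me_1)=\frac{\mu_3}{2\mu_2}m^2G(g_1^2-1)+O(m^3)$, which gives
\begin{equation}\label{eq:a4}
a_4=-\frac{\mu_4}{6\mu_2}L^{(4)}(0)-\frac{\mu_3^2}{2\mu_2^2}\,\a\bigl(g_1^2\,G(g_1^2-1)\bigr).
\end{equation}
The singular part of the equation of state will be
\begin{equation}\label{eq:H}
H_p(m)=\frac{\E[Wr_p(Wm)]}{\mu_2},\qquad\text{where}\quad
r_p(s)=\sum_{j=2}^p\frac{L^{(j)}(0)}{(j-1)!}s^{j-1}-L'(s).
\end{equation}
Note that $H_p(m)=-\a((u\cdot g)R_p(m\,u\cdot g))$. In particular,
$|H_p(m)|\le Cm^{p-1}\eta_p(m)$.

\begin{pro}\label{pro:local}
Let $p\ge2$ be even with $\mu_p<\infty$. There are $C,m_0>0$ with the following
property. If $V=m\,u\cdot g+U$ with $U=G\cN(V)+Y$ and $\|U\|\le m\le m_0$, then
\begin{align}
\|V-V^*(mu)\|&\le C\bigl(m^{p-1}\eta_p(m)+\|Y\|\bigr),\label{eq:loc1}\\
\Bigl|\a\bigl((u\cdot g)\cN(V)\bigr)+\sum_{j=4,6,\dots,p}a_jm^{j-1}+H_p(m)\Bigr|
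&\le C\bigl(m^{p-1}\eta_p(m)^2+\|Y\|\bigr).\label{eq:loc2}
\end{align}
The constants depend only on $p$, $g$, and an upper bound for $\|G\|$, $\mu_p$,
$1/\mu_2$ and $1/\eta_p(1)$. If $G=0$, the right side of \eqref{eq:loc2} can be
replaced by $C\|Y\|$.
\end{pro}

\begin{proof}
Write $\eta=\eta_p(m)$ and $V^*=V^*(mu)$. Recall that $m\le C\eta$ and $\eta\le C$.
The functions $V$, $V^*$ and $m\,u\cdot g$ lie in a ball of radius $Cm$, on which
$\cN_p$ has Lipschitz constant at most $Cm$. From
\[
V-V^*=G\bigl(\cN_p(V)-\cN_p(V^*)\bigr)+GR_p(V)+Y
\]
and \eqref{eq:Rp}, we get $\|V-V^*\|\le Cm\|V-V^*\|+Cm^{p-1}\eta+\|Y\|$. For small
$m_0$ this is \eqref{eq:loc1}. As $\|U^*\|\le Cm^2$, it follows that
$\|U\|\le C(m\eta+\|Y\|)$. Using \eqref{eq:Rp} again,
\begin{align*}
\|\cN(V)-\cN_p(V^*)-R_p(m\,u\cdot g)\|_1
&\le Cm\|V-V^*\|+Cm^{p-2}\eta\|U\|\\
&\le C(m^{p-1}\eta^2+\|Y\|).
\end{align*}
Now integrate against $u\cdot g$ and use \eqref{eq:landau}. The error term there is
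uniform by Cauchy's estimates, and $m^{p+1}\le Cm^{p-1}\eta^2$. This proves
\eqref{eq:loc2}. If $G=0$, then $V-V^*=U=Y$ and \eqref{eq:landau} has no error
term, which gives the last claim.
\end{proof}

\begin{lem}\label{lem:CS}
If $\mu_p<\infty$ and $\mu_{p+2}=\infty$, then $\eta_p(m)^2=o(\omega_p(m))$ as
$m\searrow0$.
\end{lem}

\begin{proof}
For each $T$, the Cauchy--Schwarz inequality gives
\[
\eta_p(m)\le mT^{p+1}+\bigl(\E[W^p1_{W>T}]\,\omega_p(m)\bigr)^{1/2}.
\]
By monotone convergence, $\omega_p(m)/m^2\to\infty$. Divide by
$\omega_p(m)^{1/2}$, let $m\searrow0$, and then let $T\to\infty$.
\end{proof}

\subsection{Equation of state and critical exponents}
In this subsection the $a_j$ are computed with $G=G_{\b_0}$. We assume that the
trivial state is the only maximizer at $\b_0$. For homogeneous models this is the
usual criterion for a continuous transition~\cite{CP10}.

\begin{thm}[Equation of state]\label{thm:eos}
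Suppose that $\nu_0$ is the only maximizer of $F_{\b_0,0}$. Let $p\ge2$ be even with
$\mu_p<\infty$. Let $(\b,h)\to(\b_0,0)$ through points at which $h>0$ or $\b>\b_0$.
Then $M(\b,h)\sim\mu_1m$, where $m=m(\b,h)>0$ tends to $0$ and satisfies
\begin{equation}\label{eq:eos}
(1+o(1))\,tm+(1+o(1))\,\frac hd
=\sum_{j=4,6,\dots,p}a_jm^{j-1}+H_p(m)+O\bigl(m^{p-1}\eta_p(m)^2\bigr).
\end{equation}
If $G_{\b_0}=0$, the last term can be omitted.
\end{thm}

\begin{proof}
Choose a maximizer $\nu$ with $\E[\nu^W(g_1)]=M$, and let $V=m\,u\cdot g+U$ be its
potential. By Lemma~\ref{lem:max}(b), $V\to0$. Then \eqref{eq:U} gives
$\|U\|=o(m+h)$, and \eqref{eq:m} gives $h=o(m+h)$. Hence
\[
h=o(m),\qquad \|U\|=o(m).
\]
If $m=0$, then $h=0$ and $\nu=\nu_0$, contrary to Lemma~\ref{lem:max}(c). So $m>0$.

A symmetry $\vartheta$ acts on the vector $\E[\nu^W(g)]$ by an arbitrary orthogonal
matrix, and leaves the first and last terms of \eqref{eq:F} unchanged. So this
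vector equals $Me_1$ with $M\ge0$. For $h>0$ this follows from maximality, and for
$h=0$ from the choice of $\nu$. By \eqref{eq:Mvec}, $Me_1=\mu_1mu+o(m)$. Thus
$M\sim\mu_1m$ and $u\to e_1$.

By \eqref{eq:U}, Proposition~\ref{pro:local} applies with $G=G_{\b_0}$ and
\[
Y=(G_\b-G_{\b_0})\cN(V)+hG_\b\cE,\qquad \|Y\|=o(|t|m+h).
\]
Take the scalar product of \eqref{eq:m} with $u$ and insert \eqref{eq:loc2}.
\end{proof}

The critical exponents are defined by
$M(\b,0)\asymp(\b-\b_0)^{\boldsymbol\beta}$ as $\b\searrow\b_0$, and
$M(\b_0,h)\asymp h^{1/\boldsymbol\delta}$ as $h\searrow0$. All asymptotics in the
next theorem refer to these two limits.

\begin{thm}\label{thm:exp}
In the setting of Theorem~\ref{thm:eos}, suppose that $a_j=0$ for $4\le j\le p$.
(For $p=2$ this is no restriction.)
\begin{enumerate}[(a)]
\item If $\mu_{p+2}<\infty$ and $a_{p+2}\ne0$, then $a_{p+2}>0$, and
\[
M(\b,0)\sim\mu_1\Bigl(\frac t{a_{p+2}}\Bigr)^{1/p},\qquad
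M(\b_0,h)\sim\mu_1\Bigl(\frac h{d\,a_{p+2}}\Bigr)^{1/(p+1)}.
\]
\item If $\mu_{p+2}=\infty$ and $|r_p(s)|\asymp s^{p-1}(s\wedge1)^2$ on $(0,\infty)$,
then $r_p>0$, and
\[
H_p(m)\sim tm\quad(h=0),\qquad H_p(m)\sim h/d\quad(\b=\b_0).
\]
Moreover $H_p(m)\asymp m^{p-1}\omega_p(m)$.
\item In case (b), let $P(W>w)\asymp w^{1-\tau}$ as $w\to\infty$. If
$\tau\in(p+1,p+3)$, then $\boldsymbol\beta=1/(\tau-3)$ and
$\boldsymbol\delta=\tau-2$. If $\tau=p+3$, then
\[
M(\b,0)\asymp\Bigl(\frac t{\log(1/t)}\Bigr)^{1/p},\qquad
M(\b_0,h)\asymp\Bigl(\frac h{\log(1/h)}\Bigr)^{1/(p+1)}.
\]
If $P(W>w)\sim cw^{1-\tau}$ with $\tau\in(p+1,p+3)$, then
\[
H_p(m)\sim m^{\tau-2}\,\frac{c(\tau-1)}{\mu_2}\int_0^\infty s^{1-\tau}r_p(s)\,\dd s.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) Apply Theorem~\ref{thm:eos} with $p+2$ in place of $p$. The right side of
\eqref{eq:eos} is $(a_{p+2}+o(1))m^{p+1}$, and in both limits the left side is
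positive.

(b) The function $r_p$ has constant sign, so $|H_p(m)|\asymp m^{p-1}\omega_p(m)$.
By Lemma~\ref{lem:CS}, the right side of \eqref{eq:eos} is $(1+o(1))H_p(m)$. Again
the left side is positive.

(c) We use $\E[f(Wm)]=\int_0^\infty f'(s)P(W>s/m)\dd s$ for $f(0)=0$. With
$f(s)=s^p(s\wedge1)^2$ this gives $\omega_p(m)\asymp m^{\tau-1-p}$ if $\tau<p+3$,
and $\omega_p(m)\asymp m^2\log(1/m)$ if $\tau=p+3$. The first two claims now follow
from (b). For the last, take $f(s)=sr_p(s)$. Since $L$ is even and $L',L''$ are
bounded, $|f'(s)|\le Cs^{p-1}(s\wedge1)^2$. Dominated convergence and an
integration by parts finish the proof.
\end{proof}

\begin{rk}[Rank-$2$ kernels]\label{rk:rank2}
As in \cite[Theorem~5.6]{DKS}, let $K_\b=c+\b g(\s)g(\s')$ on $[-1,1]$, with $\a$
even and $g$ odd, and normalize $\a(g^2)=1$. Assume that $L'''<0$ on $(0,\infty)$,
and let $k\ge4$ be the least order with $L^{(k)}(0)<0$. Then
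$r_2(s)=s-L'(s)\asymp s(s\wedge1)^{k-2}$ and $G_\b=0$. At $(\b_0,0)$ equation
\eqref{eq:m} reads $H_2(m)=0$, so $\nu_0$ is the only maximizer.
Theorem~\ref{thm:eos} with $p=2$ gives, for $\b\ge\b_0$,
\[
tm+h/d\sim H_2(m)\asymp m\,\E[W^2(Wm\wedge1)^{k-2}].
\]
Under the tail condition of~\cite{DKS}, this yields the exponents and logarithmic
corrections found there. The relation itself holds without that condition.
\end{rk}

\section{State space $S^{n-1}$ with the standard interaction}

\subsection{A criterion for continuity}
From now on $n\ge2$, $\a$ is uniform on $E=S^{n-1}$, $K_\b=e^{\b\s\cdot\s'}$ and
$g=\sqrt n\,\s$. Let $\Pi_\ell$ be the projection onto the spherical harmonics of
degree $\ell$. By the Funk--Hecke formula, $K_\b$ acts on them by
\begin{equation}\label{eq:lambda}
\l_\ell(\b)=\Gamma(\tfrac n2)\bigl(\tfrac2\b\bigr)^{n/2-1}I_{\ell+n/2-1}(\b)
=\sum_{i\ge0}\frac{\Gamma(n/2)\,(\b/2)^{2i+\ell}}{i!\,\Gamma(i+\ell+n/2)}.
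\end{equation}
For $\b>0$ and $\ell\ge1$ we have $\l_\ell'>0$, and $\l_\ell$ decays faster than
exponentially in $\ell$. The ratio $\l_{\ell+1}/\l_\ell$ is the mean of $\s_1$ under
the uniform law on $S^{n+2\ell-1}$ tilted by $e^{\b\s_1}$. So it increases from $0$
to $1$, with positive derivative in $\b$. It is strictly decreasing in
$\ell$~\cite{Amos74}.

Thus Condition~\ref{con:kernel} holds with $\b_0=\l_1^{-1}(1/d)$. Multiplying $W$ by
a constant multiplies $d$ by the same constant, so $\b_0$ can be given any value
$b>0$. Put $q_\ell=\l_\ell/\l_1$. Then $G_{\b_0}$ acts in degree $\ell\ge2$ as
multiplication by $q_\ell(\b_0)/(1-q_\ell(\b_0))$.

For $V\in\B$ and $b>0$ define
\[
Q_b(V)=\sum_{\ell\ge1}\frac{\|\Pi_\ell V\|_2^2}{q_\ell(b)},\qquad
D_{W,b}(V)=\E[\Lambda(WV)]-\frac{\mu_2}2Q_b(V).
\]
If $Q_b(V)<\infty$, the Cauchy--Schwarz inequality shows that the harmonic series of
$V$ converges uniformly, and that $\|V\|\le B_bQ_b(V)^{1/2}$ for a constant $B_b$.

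\begin{defn}
Property $C(W,b)$ holds if $D_{W,b}(V)<0$ for all $V\in\B\setminus\{0\}$.
\end{defn}

This property is unchanged when $W$ is multiplied by a constant. It also has two
monotonicity properties:
\begin{equation}\label{eq:mono}
C(W,b)\Rightarrow C(W,b')\quad(b'<b),\qquad\qquad C(W,b)\Rightarrow C(WZ,b),
\end{equation}
where $Z>0$ is independent of $W$ with $\E[Z^2]<\infty$. The first holds because
$q_\ell$ is nondecreasing. The second holds because
$D_{WZ,b}(V)=\E[D_{W,b}(ZV)]$.

Let $\b_c$ be the supremum of the $\b\ge0$ for which $\nu_0$ is the only maximizer
of $F_{\b,0}$.

\begin{pro}\label{pro:dich}
We have $0<\b_c\le\b_0$. For $0\le\b<\b_c$, $M(\b,0)=0$ and
\begin{equation}\label{eq:chi}
\lim_{h\searrow0}\frac{M(\b,h)}h=1+\frac{\mu_1\l_1(\b)}{1-d\l_1(\b)}.
\end{equation}
\begin{enumerate}[(a)]
\item If $C(W,\b_0)$ holds, then $\b_c=\b_0$, the only maximizer at $\b_c$ is
$\nu_0$, and $M(\cdot,0)$ is continuous at $\b_c$. We call the transition
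\emph{continuous}.
\item Otherwise $M(\b_c,0)>0$, and $\psi(\cdot,0)$ is not differentiable at $\b_c$.
We say that the transition is \emph{of first order}.
\end{enumerate}
\end{pro}

\begin{proof}
The first term of \eqref{eq:F} equals
$(2\mu_1)^{-1}\sum_{\ell\ge1}\l_\ell(\b)\|\Pi_\ell\hat\nu\|_2^2$, which is
nondecreasing in $\b\ge0$. So $\nu_0$ is the only maximizer for $0\le\b<\b_c$. By
continuity, $\max F_{\b_c,0}=0$. Lemma~\ref{lem:max}(c) gives $\b_c\le\b_0$.

Suppose that $0\le\b<\b_0$ and that $\nu_0$ is the only maximizer at $\b$. Then
$1-A_\b$ is invertible on $\B$. By Lemma~\ref{lem:max}(b) and \eqref{eq:MF}, the
potentials of maximizers at $(\b',h)\to(\b,0)$ satisfy
\[
V=\frac{\l_1(\b)h}{1-d\l_1(\b)}\,g_1+o(\|V\|+h).
\]
With \eqref{eq:Mvec} this gives \eqref{eq:chi}. For $h=0$ it gives $V=0$ for all
$\b'$ near $\b$. Taking $\b=0$ shows that $\b_c>0$. We also see that there is a
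nontrivial maximizer at $\b_c$ whenever $\b_c<\b_0$.

Next we show that $C(W,\b_0)$ holds if and only if $\nu_0$ is the only maximizer at
$\b_0$. For $\nu$ of finite entropy and $V\in\B$ with $Q_{\b_0}(V)<\infty$, put
\[
\mathcal L(\nu,V)=\hat\nu(V)-\frac{\mu_2}2Q_{\b_0}(V)-\E[S(\nu^W|\a)].
\]
The maximum over $\nu$ is attained and equals $D_{W,\b_0}(V)$. The maximum over $V$
is attained at $\Pi_\ell V=q_\ell\Pi_\ell\hat\nu/\mu_2$, and it equals
$F_{\b_0,0}(\nu)$ because $\l_1(\b_0)=\mu_1/\mu_2$. Also $\mathcal L(\nu_0,V)<0$ for
$V\neq0$, and $\mathcal L(\nu,0)<0$ for $\nu\ne\nu_0$. So both statements say that
$\mathcal L<0$ except at $(\nu_0,0)$. Together with Theorem~\ref{thm:eos}, this
proves (a).

In case (b) there is a maximizer $\nu\ne\nu_0$ at $\b_c$, whether $\b_c<\b_0$ or
$\b_c=\b_0$. Its potential $V$ is nonzero, so $\Pi_\ell\hat\nu\ne0$ for some
$\ell\ge1$. Then $F_{\b,0}(\nu)$ has positive derivative at $\b_c$, while
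$\max F_{\b,0}=0$ to the left of $\b_c$. So $\psi$ has a kink.

For the magnetization we use polarization, as in~\cite{BT76}. Since $V$ is not
constant, there is a reflection $\s\mapsto\bar\s$ in a hyperplane $u^\perp$ that
does not preserve $V$. Split the density of $\nu^w$ into its even and odd parts
$f^w_++f^w_-$, and let $\tilde\nu^w$ have density
$f_+^w+\operatorname{sgn}(\s\cdot u)|f_-^w|$. This only interchanges values at $\s$
and $\bar\s$, so the entropy is unchanged. Put $\hat f_-=\E[Wf^W_-]$. The odd part
contributes to $\hat\nu\otimes\hat\nu(\bar K_{\b_c})$ the amount
\[
2\iint_{\s\cdot u>0,\ \s'\cdot u>0}
\bigl(K_{\b_c}(\s,\s')-K_{\b_c}(\s,\bar\s')\bigr)
\hat f_-(\s)\hat f_-(\s')\,\a(\dd\s)\a(\dd\s').
\]
The bracket is nonnegative, so this amount does not decrease when $\nu$ is replaced
by $\tilde\nu$. Hence $\tilde\nu$ is a maximizer, and
$\E[\tilde\nu^W(\s\cdot u)]=\E[\a(|f_-^W|\,|\s\cdot u|)]>0$. Rotating $u$ to $e_1$
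gives $M(\b_c,0)>0$.
\end{proof}

\subsection{The threshold and the Ising universality class}
Define
\[
b_*(W)=\sup\{b:C(W,b)\text{ holds}\},\qquad d_*(W)=1/\l_1(b_*(W)).
\]
Let $\bar b$ solve $q_2(\bar b)=1/n$, and put $\bar d_n=1/\l_1(\bar b)$. We use the
following result of Mun and Rosenzweig \cite[Theorem~1.1]{MR26b}. For $W\equiv d$,
their free energy at the linear stability threshold is $-F_{\b_0,0}$, and the
uniform measure is its only minimizer if and only if $\b_0\le\bar b$. In our notation,
\begin{equation}\label{eq:MR}
C(1,b)\text{ holds if and only if }b\le\bar b.
\end{equation}
The series \eqref{eq:lambda} gives $q_2(b)\le b/(n+2)$ and $\l_1(b)\ge b/n$, so
$\bar d_n\le n^2/(n+2)$. The numerical values of $\bar b$ in~\cite{MR26b} correspond
to $\bar d_2\approx0.42$ and $\bar d_3\approx1.20$.

We now compute the ingredients of Theorem~\ref{thm:exp}. Since
$\a(g_1^4)=3n/(n+2)$ and $g_1^2-1$ is a harmonic of degree $2$, formula
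\eqref{eq:a4} becomes
\begin{equation}\label{eq:a4On}
a_4=\frac1{n+2}\Bigl(\frac{\mu_4}{\mu_2}
-(n-1)\frac{\mu_3^2}{\mu_2^2}\,\frac{q_2(\b_0)}{1-q_2(\b_0)}\Bigr).
\end{equation}
So $a_4$ has the sign of $b_L-\b_0$, where $b_L=b_L(W)$ is defined by
\begin{equation}\label{eq:bL}
q_2(b_L)=\frac{\mu_2\mu_4}{\mu_2\mu_4+(n-1)\mu_3^2}.
\end{equation}
We set $b_L=\infty$ if $\mu_4=\infty$. By the Cauchy--Schwarz inequality,
$b_L\ge\bar b$, with equality only for constant $W$.

The product formula for Bessel functions \cite[\S15.41]{Watson} gives
$e^{L(s)}=\prod_i(1+s^2/z_i^2)$, where the $\sqrt n\,z_i$ are the positive zeros of
$J_{n/2-1}$. Therefore, on $(0,\infty)$,
\begin{equation}\label{eq:r24}\begin{split}
r_2(s)&=\sum_i\frac{2s^3}{z_i^2(z_i^2+s^2)}\asymp s(s\wedge1)^2,\\
-r_4(s)&=\sum_i\frac{2s^5}{z_i^4(z_i^2+s^2)}\asymp s^3(s\wedge1)^2.
\end{split}\end{equation}

In the next lemma, a superscript $(i)$ marks quantities that belong to the weight
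$W_i$ and to its critical operator $G_{\b_0}$.

\begin{lem}\label{lem:stab}
Let $p\ge2$ be even, and let $W_i\to W$ in distribution with
$\E[W_i^p]\to\mu_p<\infty$. Suppose that the transition is continuous for $W$ and of
first order for every $W_i$. Then there are positive $m_i\to0$ such that
\begin{equation}\label{eq:stab}
\sum_{j=4,6,\dots,p}a_j^{(i)}m_i^{j-1}+H_p^{(i)}(m_i)
=O\bigl(m_i^{p-1}\eta_p^{(i)}(m_i)^2\bigr).
\end{equation}
In particular, if $p\ge4$, then $\sum_ja^{(i)}_jm_i^{j-1}=o(m_i^{p-1})$.
\end{lem}

\begin{proof}
The moments of order at most $p$ converge. Hence $\b_0^{(i)}\to\b_0$, and
$G^{(i)}\to G_{\b_0}$ in norm. By the proof of Proposition~\ref{pro:dich}, there is a
maximizer for $W_i$ at $(\b_0^{(i)},0)$ with potential
$V_i=m_iu_i\cdot g+U_i\ne0$. By Lemma~\ref{lem:max}(b), $V_i\to0$.

The variables $W_i^p$ are uniformly integrable, so $\eta^{(i)}_2(s)$ and
$\eta_p^{(i)}(s)$ tend to $0$ with $s$, uniformly in $i$. Thus \eqref{eq:U} gives
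$\|U_i\|=o(m_i)$ and $m_i>0$. Since $\eps=h=0$, equation \eqref{eq:m} reads
$\a(g\,\cN^{(i)}(V_i))=0$. Apply Proposition~\ref{pro:local} with $Y=0$; its
constants are uniform in $i$. The last claim follows from
$|H_p^{(i)}(m)|\le Cm^{p-1}\eta_p^{(i)}(m)$.
\end{proof}

\begin{lem}\label{lem:open}
If $C(W,b)$ holds, then $b\le b_L$. If moreover $b<b_L$, then $b<b_*$.
\end{lem}

\begin{proof}
Scale $W$ so that $\b_0=b$. If $b>b_L$, then $a_4<0$, contrary to
Theorem~\ref{thm:exp}(a) with $p=2$.

Now let $b<b_L$, and suppose that $b=b_*$. Then Lemma~\ref{lem:stab} applies to
$W_i=s_iW$ with $s_i\nearrow1$, because $\b_0^{(i)}>b_*$. If $\mu_4<\infty$, take
$p=4$. We obtain $a_4=\lim a_4^{(i)}=0$, which contradicts $b<b_L$. If
$\mu_4=\infty$, take $p=2$. By \eqref{eq:r24} and \eqref{eq:stab},
$\omega_2(m_i)=O(\eta_2(m_i)^2)$, which contradicts Lemma~\ref{lem:CS}.
\end{proof}

\begin{thm}\label{thm:On}
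Consider the $O(n)$ model, $n\ge2$, with any weight distribution satisfying
Condition~\ref{con:weight}. The number $d_*=d_*(W)$ is unchanged by scaling $W$, and
has the following properties.
\begin{enumerate}[(a)]
\item The transition is of first order if $d<d_*$, and continuous if $d>d_*$.
\item $0<d_*\le\bar d_n$, with equality if and only if $W$ is constant. For fixed
$W$, $d_*\asymp n$ as $n\to\infty$.
\item Let $d>d_*$. Then $\b_c=\l_1^{-1}(1/d)$, and the conclusions of
Theorem~\ref{thm:exp} hold with $p=2$, where $a_4>0$ if $\mu_4<\infty$. For every
weight distribution,
\[
\b-\b_c\asymp\omega_2(M)\quad(h=0,\ \b\searrow\b_c),\qquad
h\asymp M\omega_2(M)\quad(\b=\b_c,\ h\searrow0).
\]
In particular, with $\boldsymbol\gamma$ the exponent of divergence of \eqref{eq:chi},
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc}
 & $P(W>w)\asymp w^{1-\tau}$, $\tau\in(3,5)$ & $\mu_4<\infty$\\ \hline
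$\boldsymbol\beta$ & $1/(\tau-3)$ & $1/2$\\
$\boldsymbol\delta$ & $\tau-2$ & $3$\\
$\boldsymbol\gamma$ & $1$ & $1$
\end{tabular}
\end{center}
For $\tau=5$ the logarithmic corrections of Theorem~\ref{thm:exp}(c) appear.
\item If $d=d_*$, the transition is of first order unless $\mu_6<\infty$ and
$b_*=b_L$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Since $d>d_*$ means $\b_0<b_*$, this follows from \eqref{eq:mono} and
Proposition~\ref{pro:dich}.

(b) By \eqref{eq:MR} and \eqref{eq:mono}, $C(W,\bar b)$ holds for every $W$. If $W$
is constant, then $b_*=\bar b$. Otherwise $\bar b<b_L$, and Lemma~\ref{lem:open}
gives $\bar b<b_*$.

For the lower bounds, scale $W$ so that $\b_0=b$. Then
$\mu_1=\kappa/\l_1(b)$, where $\kappa=\mu_1^2/\mu_2$ is scale invariant. For
$r\le1$, let all $\nu^w$ be equal to $\a$ conditioned on the cap
$\{|\s-e_1|\le r\}$. The sphere can be covered by $(3/r)^n$ such caps, and
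$\s\cdot\s'\ge1-2r^2$ within a cap. Hence
\begin{equation}\label{eq:cap}
F_{b,0}(\nu)\ge\frac\kappa2\,\frac{e^{b(1-2r^2)}-\l_0(b)}{\l_1(b)}-n\log\frac3r.
\end{equation}
For fixed $n$, take $r=b^{-1/2}$. As $\l_1<\l_0=O(e^bb^{-(n-1)/2})$, the right side
is positive for large $b$. So $b_*<\infty$ and $d_*>0$.

For $n\to\infty$, take $r=1/2$ and fix $b$ with $\kappa(e^{b/2}-1)>2b\log6$. By
\eqref{eq:lambda}, $\l_0(b)\to1$ and $n\l_1(b)\to b$. So the right side of
\eqref{eq:cap} is positive for large $n$, and $d_*\ge1/\l_1(b)\sim n/b$. The upper
bound is $\bar d_n<n$.

(c) Lemma~\ref{lem:open} gives $\b_0<b_*\le b_L$. If $\mu_4<\infty$, then $a_4>0$,
Theorem~\ref{thm:exp}(a) applies, and $\omega_2(m)\asymp m^2$. If $\mu_4=\infty$,
Theorem~\ref{thm:exp}(b) applies by \eqref{eq:r24}. In both cases
$\omega_2(M)\asymp\omega_2(m)$. The value of $\boldsymbol\gamma$ follows from
\eqref{eq:chi}.

(d) Suppose that $C(W,b_*)$ holds. By Lemma~\ref{lem:open}, $b_*=b_L$. Hence
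$\mu_4<\infty$ and $a_4=0$. If $\mu_6=\infty$, then Theorem~\ref{thm:exp}(b) with
$p=4$ gives $r_4>0$, contrary to \eqref{eq:r24}.
\end{proof}

\subsection{Pareto weights}
Let $P(W_\tau>w)=w^{1-\tau}$ for $w\ge1$, where $\tau>3$.

\begin{thm}\label{thm:pareto}
The map $\tau\mapsto d_*(W_\tau)$ is nondecreasing. It tends to $0$ as
$\tau\searrow3$, and to $\bar d_n$ as $\tau\to\infty$. Consequently, for each
$d<\bar d_n$ there is $\tau_*\in(3,\infty)$ such that Pareto weights of effective
degree $d$ give a continuous transition for $\tau<\tau_*$ and a first-order
transition for $\tau>\tau_*$.
\end{thm}

\begin{proof}
Let $3<\tau'<\tau$. Let $Z$ be independent of $W_\tau$, equal to $1$ with probability
$(\tau'-1)/(\tau-1)$, and distributed as $W_{\tau'}$ otherwise. Since
$\E[W_\tau^{-s}]=(\tau-1)/(\tau-1+s)$ for $s\ge0$, one checks that $W_\tau Z$ has the
law of $W_{\tau'}$. So monotonicity follows from \eqref{eq:mono}. As
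$\tau\to\infty$, we have $\bar b\le b_*\le b_L\to\bar b$.

It remains to show that, for each $b$, property $C(W_\tau,b)$ holds when $\tau$ is
close to $3$. Let $Q_b(V)=1$, so that $\|V\|_2\le1$ and $\|V\|\le B:=B_b$. For $s>0$,
\[
D_{W_\tau,b}(sV)=(\tau-1)s^{\tau-1}\int_s^\infty y^{-\tau}
\bigl(\Lambda(yV)-y^2/2\bigr)\dd y.
\]
The bracket is at most $Cy^3$ for all $y$, with $C=C(B)$. For $y\ge4B$ it is at most
$By-y^2/2\le-y^2/4$. So the integral is negative if $s\ge4B$. If $s<4B$ and $\tau<4$,
it is at most
\[
\frac{C(4B)^{4-\tau}}{4-\tau}-\frac{(4B)^{3-\tau}}{4(\tau-3)}.
\]
This bound does not depend on $s$ or $V$, and it is negative for $\tau$ close to $3$.
\end{proof}

\subsection{Tricritical behavior}
We finally show that the exceptional case in Theorem~\ref{thm:On}(d) occurs for all
nearly constant weights.

\begin{thm}\label{thm:tri}
For each $n\ge2$ there is $\epsilon_n>0$ such that the following hold whenever
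$\E[|W/\mu_1-1|^6]<\epsilon_n$.
\begin{enumerate}[(a)]
\item The threshold is $d_*=1/\l_1(b_L)$, with $b_L$ given by \eqref{eq:bL}.
\item At $d=d_*$ the transition is continuous, $a_4=0<a_6$, and
Theorem~\ref{thm:exp}(a) holds with $p=4$. Thus $\boldsymbol\beta=1/4$ and
$\boldsymbol\delta=5$.
\item There are $c,c'>0$ such that, as $d\nearrow d_*$ by scaling $W$,
\[
\b_0-\b_c\sim c\,(d_*-d)^2,\qquad M(\b_c,0)\sim c'(d_*-d)^{1/2}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the reduced functional.} Take $p=6$ and any $G$ of the form $G_\b$,
which is a symmetric operator. For $V\in\B$, let $\kappa_j(V)$ be the $j$th cumulant
of $V$ under $\a$, and put
\[
\cP(V)=\sum_{j=3}^6\frac{\mu_j}{\mu_2}\frac{\kappa_j(V)}{j!}.
\]
Then $D\cP(V)v=\a(v\,\cN_6(V))$. Write $V^*=V^*(me_1)=mg_1+U^*$ and
$\cN^*=\cN_6(V^*)$, and define $\phi(m)=\cP(V^*)-\frac12\a(U^*\cN^*)$. Since
$U^*=G\cN^*$ and $G$ is symmetric, the terms containing $\partial_mU^*$ cancel in
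$\phi'$. So
\begin{equation}\label{eq:phi}
\phi'(m)=\a(g_1\cN^*)=-a_4m^3-a_6m^5+O(m^7),\qquad\phi(0)=0.
\end{equation}

\emph{Step 2: $a_6>0$ for constant weights at $\b_0=\bar b$.} With $G$ fixed,
multiplying $W$ by $s$ multiplies $a_j$ by $s^{j-2}$. So we may compute with
$W\equiv1$, and with $G$ acting as $q_\ell/(1-q_\ell)$ in degree $\ell\ge2$, where
$q_\ell=q_\ell(\bar b)$. Then $Q_{\bar b}(V^*)=\|V^*\|_2^2+\a(U^*\cN^*)$. As $a_4=0$,
\begin{equation}\label{eq:Dstar}
D_{1,\bar b}(V^*)=\phi(m)+O(m^7)=-a_6m^6/6+O(m^7).
\end{equation}
Beckner's inequality~\cite{Beckner93} states that, for $V\in\B$,
\[
\Lambda(V)\le\frac12\sum_{\ell\ge1}\frac{\|\Pi_\ell V\|_2^2}{c_\ell},\qquad
c_\ell=\prod_{j=1}^{\ell-1}\frac j{j+n-1}.
\]
We compare coefficients as in~\cite{MR26b}. We have $q_\ell=c_\ell$ for $\ell=1,2$,
and $q_{\ell+1}/q_\ell<q_2=1/n\le c_{\ell+1}/c_\ell$ for $\ell\ge2$. So
$q_\ell<c_\ell$ for $\ell\ge3$, and
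\[
D_{1,\bar b}(V^*)\le-\tfrac12(q_3^{-1}-c_3^{-1})\,\|\Pi_3V^*\|_2^2.
\]
The $m^2$-coefficient of $\cN^*$ is $(g_1^2-1)/2$. Its $m^3$-coefficient is
\[
\frac{q_2}{2(1-q_2)}\,g_1(g_1^2-1)+\frac{g_1^3}6-\frac{g_1}2,
\]
a cubic polynomial in $g_1$ with positive leading coefficient. This polynomial has a
nonzero component of degree $3$, so $\|\Pi_3V^*\|_2\asymp m^3$. Comparison with
\eqref{eq:Dstar} gives $a_6>0$.

\emph{Step 3: proof of (a) and (b).} Take any sequence of weights with
$W_i/\E[W_i]\to1$ in $L^6$, and scale them so that $\b_0^{(i)}=b_L(W_i)$. Then
$b_L(W_i)\to\bar b$, so $W_i\to\bar d_n$ in $L^6$. We have $a_4^{(i)}=0$, and by
Step~2, $a_6^{(i)}$ has a positive limit. By \eqref{eq:MR}, the transition is
continuous for the constant weight $\bar d_n$. If it were of first order for
infinitely many $W_i$, Lemma~\ref{lem:stab} with $p=6$ would give $a_6^{(i)}\to0$
along a subsequence, a contradiction.

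Hence, for $\epsilon_n$ small enough, $C(W,b_L)$ holds and $a_6>0$ at $\b_0=b_L$.
Lemma~\ref{lem:open} gives $b_*=b_L$, and Theorem~\ref{thm:exp}(a) gives (b).

\emph{Step 4: proof of (c).} Let $a_6>0$ denote the coefficient at $d=d_*$. The first
term of \eqref{eq:F} is nonnegative and proportional to the scale of $W$. So for
$d<d_*$ the trivial state is the only maximizer at $\b=b_*$, and
$b_*\le\b_c\le\b_0\to b_*$.

Choose a maximizer $\nu$ at $(\b_c,0)$ that attains $M(\b_c,0)>0$. Its potential
$V=m\,u\cdot g+U$ is nonzero and tends to $0$ by Lemma~\ref{lem:max}(b). As in the
proof of Theorem~\ref{thm:eos}, $\|U\|=o(m)$ and $M(\b_c,0)\sim\mu_1m$. After a
rotation, we may assume that $u=e_1$.

Apply Proposition~\ref{pro:local} with $p=6$, $G=G_{\b_c}$ and $Y=0$. Let $\tilde a_j$
be the Landau coefficients for this $G$, so that $\tilde a_6\to a_6$. With
\eqref{eq:m} we get
\begin{equation}\label{eq:first}
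V=V^*+o(m^5),\qquad \eps=\tilde a_4m^2+a_6m^4+o(m^4).
\end{equation}
A second relation comes from $F_{\b_c,0}(\nu)=0$. By Lemma~\ref{lem:max}(a),
\[
F_{\b_c,0}(\nu)=\E[\Lambda(WV)]-\tfrac12\hat\nu(V),\qquad
\hat\nu(V)=\mu_2\,\a\bigl(V(V+\cN(V))\bigr).
\]
Integrating \eqref{eq:Rp} along the segment from $0$ to $V$ gives
$\E[\Lambda(WV)]/\mu_2=\frac12\|V\|_2^2+\cP(V)+o(m^6)$. Using \eqref{eq:first} and
\eqref{eq:phi}, we conclude that
\begin{align*}
0&=\cP(V^*)-\tfrac12\a(V^*\cN^*)+o(m^6)=\phi(m)-\tfrac m2\phi'(m)+o(m^6)\\
&=\tfrac14\tilde a_4m^4+\tfrac13a_6m^6+o(m^6).
\end{align*}
Therefore $\tilde a_4\sim-\frac43a_6m^2$, and by \eqref{eq:first},
\[
d_*\l_1'(b_*)(\b_0-\b_c)\sim-\eps\sim\tfrac13a_6m^4.
\]
Finally, $\tilde a_4$ differs from the coefficient \eqref{eq:a4On} by
$O(\b_0-\b_c)=O(m^4)$. That coefficient vanishes at $d_*$. It has positive derivative
in $d$ there, because $q_2'>0$ and $\b_0$ has negative derivative in $d$. Hence
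$m^2/(d_*-d)$ has a positive finite limit, which proves (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amos74} D.~E. Amos, Computation of modified Bessel functions and their
ratios, \emph{Math. Comp.} 28 (1974), 239--251.

\bibitem{BT76} A.~Baernstein II and B.~A. Taylor, Spherical rearrangements,
subharmonic functions, and $*$-functions in $n$-space, \emph{Duke Math. J.} 43
(1976), 245--268.

\bibitem{BBR} K.~Balasubramanian, S.~Banerjee and P.~Rigollet, On the structure of
stationary solutions to McKean--Vlasov equations with applications to noisy
transformers, arXiv:2510.20094.

\bibitem{Beckner93} W.~Beckner, Sharp Sobolev inequalities on the sphere and the
Moser--Trudinger inequality, \emph{Ann. of Math.} 138 (1993), 213--242.

\bibitem{BJR07} B.~Bollob\'as, S.~Janson and O.~Riordan, The phase transition in
inhomogeneous random graphs, \emph{Random Structures Algorithms} 31 (2007), 3--122.

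\bibitem{CGPS20} J.~A. Carrillo, R.~S. Gvalani, G.~A. Pavliotis and A.~Schlichting,
Long-time behaviour and phase transitions for the McKean--Vlasov equation on the
torus, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 635--690.

\bibitem{CP10} L.~Chayes and V.~Panferov, The McKean--Vlasov equation in finite
volume, \emph{J. Stat. Phys.} 138 (2010), 351--380.

\bibitem{DM10} A.~Dembo and A.~Montanari, Ising models on locally tree-like graphs,
\emph{Ann. Appl. Probab.} 20 (2010), 565--592.

\bibitem{DGGHP16} S.~Dommers, C.~Giardin\`a, C.~Giberti, R.~van der Hofstad and
M.~L. Prioriello, Ising critical behavior of inhomogeneous Curie--Weiss models and
annealed random graphs, \emph{Comm. Math. Phys.} 348 (2016), 221--263.

\bibitem{DGH14} S.~Dommers, C.~Giardin\`a and R.~van der Hofstad, Ising critical
exponents on random trees and graphs, \emph{Comm. Math. Phys.} 328 (2014), 355--395.

\bibitem{DKS} S.~Dommers, C.~K\"ulske and P.~Schriever, Continuous spin models on
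annealed generalized random graphs, arXiv:1610.08242.

\bibitem{DGM08} S.~N. Dorogovtsev, A.~V. Goltsev and J.~F.~F. Mendes, Critical
phenomena in complex networks, \emph{Rev. Mod. Phys.} 80 (2008), 1275--1335.

\bibitem{GGHJM25} C.~Giardin\`a, C.~Giberti, R.~van der Hofstad, G.~Janssen and
N.~Maitra, Annealed Potts models on rank-1 inhomogeneous random graphs,
arXiv:2502.10553.

\bibitem{GGHP16} C.~Giardin\`a, C.~Giberti, R.~van der Hofstad and M.~L. Prioriello,
Annealed central limit theorems for the Ising model on random graphs, \emph{ALEA} 13
(2016), 121--161.

\bibitem{GDM03} A.~V. Goltsev, S.~N. Dorogovtsev and J.~F.~F. Mendes, Critical
phenomena in networks, \emph{Phys. Rev. E} 67 (2003), 026123.

\bibitem{MR26a} K.~Mun and M.~Rosenzweig, Phase transitions in Doi--Onsager, Noisy
Transformer, and other multimodal models, arXiv:2604.16288.

\bibitem{MR26b} K.~Mun and M.~Rosenzweig, Phase transitions for the noisy transformer
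model in arbitrary dimension, arXiv:2606.05140.

\bibitem{SS24} A.~Shalova and A.~Schlichting, Solutions of stationary McKean--Vlasov
equation on a high-dimensional sphere and other Riemannian manifolds,
arXiv:2412.14813.

\bibitem{Watson} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
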